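\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\ev}{ev}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\frM}{\mathfrak{M}}
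\newcommand{\frN}{\mathfrak{N}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\frV}{\mathfrak{V}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\oM}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\GIT}{/\!\!/}

\begin{document}

\title[The local/logarithmic correspondence without degeneration]{The Local/Logarithmic Correspondence for Quasimaps without Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local/logarithmic correspondence for quasimaps, a theorem of Cobos Rabano, Manolache and Shafi. We show that the space of two-pointed rational logarithmic quasimaps with maximal contact is cut out of the ordinary quasimap space by an explicit section of a vector bundle, compatibly with virtual classes. The correspondence is then Serre duality for this bundle. The argument treats all targets, any number of divisor components and both forms of the correspondence together. It uses neither degeneration nor localisation.
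\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth projective variety $X$ and smooth nef divisors $D_1,\dots,D_r$ whose sum $D$ has normal crossings. One can count rational curves in $X$ which meet each $D_i$ at a single point, or rational curves in the total space of $\oplus_i\cO_X(-D_i)$. The \emph{local/logarithmic correspondence} predicts that these counts agree up to a simple factor. It goes back to work of Takahashi \cite{Tak} and Gathmann \cite{Gat03} on the plane cubic, and for stable maps with $r=1$ it is a theorem of van Garrel, Graber and Ruddat \cite{vGGR}. For $r=2$, Nabijou and Ranganathan found counterexamples \cite{NR}. Cobos Rabano, Manolache and Shafi \cite{CMS} showed that the correspondence is restored when stable maps are replaced by two-pointed quasimaps. Our purpose is to give a simpler proof of their theorem.

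\subsection{Results}

Take a GIT quotient $X=Z\GIT G$ and a divisor $D=D_1+\dots+D_r$ as in Assumption~\ref{ass:target}, which is the setting of \cite{CMS}. Fix a quasimap degree $\beta$ and put $d_i=D_i\cdot\beta$. Our curves have genus zero and two markings $p_1,p_2$. For each $i$ choose $c(i)\in\{1,2\}$, and let $\alpha$ prescribe the following contact orders with $D_i$:
\[
d_i\ \text{ at }\ x_i:=p_{c(i)},\qquad\qquad 0\ \text{ at }\ y_i:=p_{3-c(i)}.
\]
Let $F\colon\cQ^{\log}_{0,\alpha}(X|D,\beta)\to\cQ_{0,2}(X,\beta)$ forget the logarithmic structure.

The only positivity we need is that each $\cO_X(-D_i)$ is \emph{concave} in degree $\beta$ (Definition~\ref{def:concave}). This is the condition which makes the local virtual class a class on $\cQ_{0,2}(X,\beta)$, and it holds for the very ample divisors of \cite{CMS} (Remark~\ref{rem:veryample}).

\begin{maintheorem}[Theorem~\ref{thm:correspondence}]\label{main:A}
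If every $\cO_X(-D_i)$ is concave in degree $\beta$, then
\[
F_*[\cQ^{\log}_{0,\alpha}(X|D,\beta)]^{\vir}
=\prod_{i=1}^r(-1)^{d_i+1}\ev_{c(i)}^*D_i\cap[\cQ_{0,2}(\oplus_{i=1}^r\cO_X(-D_i),\beta)]^{\vir}.
\]
\end{maintheorem}

Taking $c(i)=1$ for all $i$ gives the corner correspondence in arbitrary rank, \cite[Theorem~A]{CMS}. Taking $r=2$ and $c(i)=i$ gives \cite[Theorem~B]{CMS}.

We deduce Theorem~\ref{main:A} from a description of the logarithmic moduli space itself. Let $\pi$ be the universal curve over $\cQ_{0,2}(X,\beta)$, and let $L_i$ be the line bundle on this curve induced by $D_i$.

\begin{maintheorem}[Theorem~\ref{thm:zero}]\label{main:B}
Under the same hypothesis, $F$ is an isomorphism onto the zero scheme of a section of the vector bundle $E=\oplus_{i}\pi_*L_i(-y_i)$, and
\[
F_*[\cQ^{\log}_{0,\alpha}(X|D,\beta)]^{\vir}=e(E)\cap[\cQ_{0,2}(X,\beta)]^{\vir}.
\]
\end{maintheorem}

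The only earlier proof of the correspondence that we know of is that of \cite{CMS}. It passes to a product of projective spaces, reduces to $r=1$, and then degenerates projective space to the normal cone of a hyperplane. This requires a degeneration formula for quasimaps, vanishing results for all but one of its terms, and a localisation calculation for the remaining term. None of these steps is needed here, and we use no result proved in \cite{CMS}. Their degeneration formula is of independent interest, and we do not reprove it.

\subsection{Motivation}

Suppose that $r=1$ and that the source curve is $\PP^1$, with $x=0$ and $y=\infty$. The equation of $D$ pulls back to a polynomial $s=a_0+a_1z+\dots+a_dz^d$, and maximal tangency means that $a_0=\dots=a_{d-1}=0$.

The usual reading of this condition is that a jet of $s$ vanishes at $x$. On reducible curves the jet also vanishes for unwanted reasons, which produces the correction terms in the recursions of Gathmann \cite{Gat02} and Battistella--Nabijou \cite{BN}. We read it instead as the equation $s-a_dz^d=0$. The coefficient $a_d$ is the value of $s$ at the \emph{other} marking $y$, so the left-hand side lies in $H^0(L(-y))$. We show that the monomial $z^d$ has a canonical extension over the reducible curves, and that the resulting equation defines the logarithmic moduli space exactly.

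\subsection{The role of quasimaps}

The failure of the correspondence for stable maps was traced to rational tails in \cite[Remark~5.4]{NR}. The source of a two-pointed rational quasimap has no tails: it is a chain, and each node separates the markings. We use this twice. It allows $z^d$ to be extended without poles and without vanishing at $y$, and it makes $\omega_\pi(p_1+p_2)$ trivial. A tail on which $L$ has positive degree destroys both properties.

\subsection{Related work}

The use of Serre duality on two-pointed quasimaps is due to Heath and Shoemaker \cite{HS}. They work with the same bundle $\pi_*L(-y)$ in order to compare a complete intersection with a local geometry, and Lemma~\ref{lem:serre} is a form of their argument. Proposition~\ref{prop:lift} rests on the fact that a balanced piecewise linear function on a tree is determined by its unbounded slopes and one value. Ranganathan and Wise \cite{RW} used this to describe rational curves in the logarithmic torus. Comparing virtual classes over the universal target $[\AAA^r/\GG_m^r]$ is a standard method, see \cite{AW,BNR}. For projective space relative to a hyperplane, Shafi observed that $F$ is finite and generically injective \cite[Example~3.1]{Sha}. What we add is Theorem~\ref{main:B}, which connects the bundle of \cite{HS} with logarithmic quasimaps.

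\section{Absolute quasimaps}

We work over $\mathbb{C}$, and Chow groups have rational coefficients.

\begin{assumption}\label{ass:target}
The variety $X=Z\GIT G$ is a projective quotient of an affine l.c.i.\ variety $Z$ by a reductive group $G$, linearised by a character $\theta$. The locus $Z^s=Z^{ss}$ is smooth, with free $G$-action. The divisor $D=D_1+\dots+D_r$ has simple normal crossings and is pulled back from an ambient vector space quotient, as in \cite[Section~1]{Sha}.
\end{assumption}

Thus $X$ is open in $\cX=[Z/G]$. The last condition serves only to extend each $\cO_X(D_i)$, together with its canonical section, to a line bundle $\cL_i$ with a section $\sigma_i$ on $\cX$. Writing $\sA=[\AAA^1/\GG_m]$, these data define a morphism $\sigma\colon\cX\to\sA^r$.

\begin{definition}[{\cite{CKM}}]
A two-pointed rational \emph{stable quasimap} to $X$ consists of a genus zero prestable curve $(C,p_1,p_2)$ and a morphism $u\colon C\to\cX$. The generic points, nodes and markings of $C$ must map to $X$, and $\omega_C(p_1+p_2)\otimes u^*L_\theta^{\epsilon}$ must be ample for every rational $\epsilon>0$.
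\end{definition}

Those of degree $\beta$ form a proper Deligne--Mumford stack $\cQ=\cQ_{0,2}(X,\beta)$ with a virtual class \cite{CKM}.

\begin{notation}
Every family of curves is denoted by $\pi$, and every universal map by $u$. We put $(L_i,s_i)=u^*(\cL_i,\sigma_i)$, so that $L_i$ has degree $d_i$ on the fibres of $\pi$. Since markings map to $X$, we have $p_k^*L_i=\ev_k^*\cO_X(D_i)$.
\end{notation}

A \emph{chain} is a two-pointed genus zero prestable curve with exactly two special points on each component. Its dual graph is a path, with one marking at each end.

We will use the following consequence of cohomology and base change. On a family of genus zero prestable curves, a line bundle of degree zero on every component of every fibre is pulled back from the base. It is therefore the pullback of its restriction to any section.

\begin{lemma}\label{lem:chain}
The fibres of the universal curve over $\cQ$ are chains, and $\omega_\pi(p_1+p_2)\cong\cO$.
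\end{lemma}

\begin{proof}
Letting $\epsilon$ tend to zero shows that $\omega_C(p_1+p_2)$ has non-negative degree on each component. Its total degree is zero, so it has degree zero on each component. This says that $C$ is a chain. It also shows that $\omega_\pi(p_1+p_2)$ is the pullback of its restriction to $p_1$, which is trivialised by the residue.
\end{proof}

\subsection{Quasimaps to a local target}

A quasimap to the total space of $\oplus_i\cO_X(-D_i)$ is a quasimap to $X$ together with a section of each $L_i^\vee$.

\begin{definition}\label{def:concave}
We call $\cO_X(-D_i)$ \emph{concave} in degree $\beta$ if $H^0(C,L_i^\vee)=0$ at every geometric point of $\cQ$.
\end{definition}

The local moduli space coincides with $\cQ$ precisely when all the $\cO_X(-D_i)$ are concave. In that case $\bR^1\pi_*L_i^\vee$ is a vector bundle of rank $d_i-1$, and the local virtual class is
\begin{equation}\label{eq:local}
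[\cQ_{0,2}(\oplus_i\cO_X(-D_i),\beta)]^{\vir}=\prod_{i=1}^r e(\bR^1\pi_*L_i^\vee)\cap[\cQ]^{\vir}.
\end{equation}

\begin{lemma}\label{lem:concave}
If $d_i>0$ and the global sections of $\cL_i$ have no common zero in $X$, then $\cO_X(-D_i)$ is concave in degree $\beta$.
\end{lemma}

\begin{proof}
The generic point of any component of $C$ maps to $X$. Hence $L_i$ has a non-zero section on that component, and so has non-negative degree there. A section of $L_i^\vee$ is therefore, on each component, either zero or nowhere zero. It is zero on some component because $d_i>0$, and so it is zero everywhere because $C$ is connected.
\end{proof}

\begin{remark}\label{rem:veryample}
In \cite[Section~5]{CMS}, a very ample divisor $D_i$ comes with a morphism $\cX\to[\AAA^{N+1}/\GG_m]$ which extends the embedding of $X$ in $\PP^N$ and pulls $\cO(1)$ back to $\cL_i$. The coordinates provide the sections required by Lemma~\ref{lem:concave}, and $d_i>0$ for every non-zero effective curve class on $X$. For $\beta=0$ all the moduli spaces are empty.

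Some presentations of $X$ allow a non-zero quasimap degree with $d_i=0$. Then $L_i$ is trivial on fibres, so the local space is not proper and defines no class on $\cQ$. Theorem~\ref{thm:zero} still computes the logarithmic class in this case.
\end{remark}

\section{Logarithmic quasimaps}

In this section we recall the moduli space of \cite{Sha} and arrange for the absolute and logarithmic virtual classes to come from a single obstruction theory. All logarithmic structures are fine and saturated, and $\oM$ denotes the characteristic sheaf. We need the following standard facts.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L:artin} A logarithmic morphism $T\to\sA$ is the same as a section $f\in\Gamma(T,\oM_T)$ \cite[Section~2.5]{RSW2}. Its underlying morphism is a line bundle with a section, $(\cO(f),s_f)$. This pair is compatible with pullback and takes sums to tensor products, and $\cO(f)$ is also defined for $f\in\Gamma(T,\oM_T^{\gp})$. If the logarithmic structure comes from a normal crossings divisor, then an effective divisor $B$ supported on it defines such a section, whose pair is $\cO(B)$ with its canonical section $s_B$.

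\item\label{L:curves} Give $\frM_{0,2}$ the logarithmic structure of the divisor of singular curves, and its universal curve that of the singular fibres and the markings. A two-pointed genus zero logarithmic curve over $S$ is then the same as a logarithmic morphism $S\to\frM_{0,2}$ \cite[Appendix~A]{GS}.

\item\label{L:slopes} For a logarithmic curve $C$ over a geometric point $S$, a section $f$ of $\oM_C^{\gp}$ is a piecewise linear function on the dual graph, with values in $\oM_S^{\gp}$ and an integer slope along each edge and leg. The slope along a leg is the contact order at that marking. The degree of $\cO(f)$ on a component is the sum of the outgoing slopes at the corresponding vertex \cite[Section~2.4]{RSW1}.

\item\label{L:stack} Logarithmic maps from such curves to $\sA^r$ with contact orders $\alpha$, over arbitrary logarithmic bases, are represented by an algebraic stack $\frM^{\log}_{0,\alpha}(\sA^r)$ with a logarithmic structure \cite[Section~3]{AW}. Its underlying stack parametrises the minimal maps.
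\end{enumerate}

Write $\frM_{0,2}(\cY)$ for the stack of ordinary maps from two-pointed genus zero prestable curves to $\cY$. Composition with $\sigma$ gives a morphism $\phi\colon\cQ\to\frM_{0,2}(\sA^r)$.

\begin{definition}[{\cite[Section~2]{Sha}}]\label{def:log}
The space of \emph{logarithmic quasimaps} is the fibre product of algebraic stacks
\[
\cQ^{\log}=\cQ^{\log}_{0,\alpha}(X|D,\beta)=\cQ\times_{\frM_{0,2}(\sA^r)}\frM^{\log}_{0,\alpha}(\sA^r).
\]
\end{definition}

Until the end of Section~\ref{sec:zero} we impose the following condition. It follows from concavity, by Lemma~\ref{lem:serre}.

\begin{assumption}\label{ass:convex}
We have $H^1(C,L_i(-y_i))=0$ for every $i$ and every geometric point of $\cQ$.
\end{assumption}

\begin{definition}
Let $\frP$ be the stack of chains $(C,p_1,p_2)$ equipped with line bundles $L_1,\dots,L_r$ of degrees $d_1,\dots,d_r$ such that $H^1(C,L_i(-y_i))=0$ for all $i$.
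\end{definition}

These are open conditions on the $r$-fold Picard stack of the universal curve, so $\frP$ is smooth over $\frM_{0,2}$ and of pure dimension. They imply that $H^1(C,L_i)=0$. Evaluation at $y_i$ therefore gives an exact sequence of vector bundles on $\frP$, compatible with base change:
\begin{equation}\label{eq:evaluation}
0\to\pi_*L_i(-y_i)\to\pi_*L_i\to y_i^*L_i\to0.
\end{equation}

Let $\frV\to\frP$ be the total space of $\oplus_i\pi_*L_i$. It is a smooth open substack of $\frM_{0,2}(\sA^r)$, and $\phi$ factors through it by Lemma~\ref{lem:chain} and Assumption~\ref{ass:convex}. Let $\frV^{\log}$ be its preimage in $\frM^{\log}_{0,\alpha}(\sA^r)$. Definition~\ref{def:log} becomes the Cartesian diagram
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cQ^{\log}\arrow[r,"F"]\arrow[d]&\cQ\arrow[d,"\phi"]\\
\frV^{\log}\arrow[r]&\frV.
\end{tikzcd}
\end{equation}

\subsection{The obstruction theory}

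In this subsection pullbacks are derived. For a complex $K$ on the target of a universal map $u$, put $\EE(K)=\bR\pi_*(u^*K\otimes\omega_\pi[1])$. A morphism of quotient stacks $\cY\to\cY'$ induces, by functoriality of cotangent complexes and duality for $\pi$, a morphism
\[
\EE(\LL_{\cY/\cY'})\to\LL_{\frM_{0,2}(\cY)/\frM_{0,2}(\cY')}.
\]
This construction is compatible with base change and with transitivity triangles \cite[Appendix~A.2]{CJW}. When $\cY'$ is a point it gives an obstruction theory, meaning that its cone has no cohomology in degrees $\geq-1$ \cite{Webb}.

The class $[\cQ]^{\vir}$ is induced by the perfect obstruction theory $\EE(\LL_\cX)$ over $\frM_{0,2}$ \cite[Section~4]{CKM}. The class $[\cQ^{\log}]^{\vir}$ is induced by $\EE(\LL^{\log}_\cX)$ over $\frM^{\log}_{0,\alpha}(\sA^r)$, where $\LL^{\log}_\cX=\LL_{\cX/\sA^r}$ \cite[Section~4]{Sha}. The latter obstruction theory is thus the base change in \eqref{eq:square} of
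\begin{equation}\label{eq:pot}
\EE(\LL_{\cX/\sA^r})\to\LL_{\cQ/\frV}.
\end{equation}

\begin{lemma}\label{lem:pot}
The morphism \eqref{eq:pot} is a perfect obstruction theory for $\phi$, and it induces $[\cQ]^{\vir}$.
\end{lemma}

\begin{proof}
The transitivity triangle of $\sigma$ gives a morphism of distinguished triangles
\[
\begin{tikzcd}
\phi^*\EE(\LL_{\sA^r})\arrow[r]\arrow[d]&\EE(\LL_\cX)\arrow[r]\arrow[d]&\EE(\LL_{\cX/\sA^r})\arrow[d]\arrow[r,"{[1]}"]&{}\\
\phi^*\LL_{\frV/\frM_{0,2}}\arrow[r]&\LL_{\cQ/\frM_{0,2}}\arrow[r]&\LL_{\cQ/\frV}\arrow[r,"{[1]}"]&{}.
\end{tikzcd}
\]
On $\frV$ we have $\bR^1\pi_*\cO=\bR^1\pi_*L_i=0$, so $\EE(\LL_{\sA^r})$ is dual to the complex of vector bundles $[\cO^{\oplus r}\to\oplus_i\pi_*L_i]$ in degrees $[-1,0]$. It therefore has amplitude in $[0,1]$. So does $\LL_{\frV/\frM_{0,2}}$, by smoothness, and an obstruction theory between two such complexes is an isomorphism.

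The left vertical arrow is thus an isomorphism, and the other two have isomorphic cones. Hence \eqref{eq:pot} is an obstruction theory. By the top row its source is perfect of amplitude in $[-1,0]$. Since the left arrow is an isomorphism, the middle and right arrows also induce the same absolute obstruction theory on $\cQ$. Finally, a perfect obstruction theory over a smooth base gives the same virtual class as the absolute theory it induces \cite[Proposition~3]{KKP}.
\end{proof}

\section{The equation of maximal contact}\label{sec:zero}

In this section we show that the bottom arrow of \eqref{eq:square} is the inclusion of a vector subbundle. We first construct the subbundle by twisting, and then identify its points with logarithmic lifts.

\subsection{Twisting}

The next lemma is the usual twist by components of fibres on curves of compact type. What matters is that on a chain the coefficients are non-negative.

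\begin{lemma}\label{lem:twist}
For each $i$ there is an effective Cartier divisor $B_i$ on the universal curve over $\frP$ such that
\begin{enumerate}[(i)]
\item $B_i-d_ix_i$ is supported on the singular fibres;
\item $B_i$ is disjoint from $y_i$;
\item there is an isomorphism $L_i\cong\cO(B_i)\otimes\pi^*y_i^*L_i$ which is the identity along $y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. Take a point of $\frP$ and number the components of its curve consecutively as $C_0,\dots,C_m$, with $x\in C_0$ and $y\in C_m$. As $\frP$ is smooth over $\frM_{0,2}$, on a small smooth chart around this point the singular fibres lie over $t_1\cdots t_m=0$. Here the $t_j$ are part of a coordinate system, and the node $C_{j-1}\cap C_j$ has local equation $zw=t_j$.

Over $\{t_j=0\}$ this node divides the family into a part $P_j$ containing $x$ and a part $R_j$ containing $y$. Both are Cartier divisors in the total space, and $P_j+R_j=\operatorname{div}(t_j)$. Let $a_j$ be the degree of $L$ on the fibres of $R_j$, that is, on $C_j\cup\dots\cup C_m$, and put
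\[
B=d\,x+\sum_{j=1}^m a_jP_j.
\]
The coefficients do not depend on the chart, so these divisors glue. Properties (i) and (ii) are clear.

The vanishing of $H^1(C,L(-y))$ passes to the restriction of $L(-y)$ to any subcurve. On $C_j\cup\dots\cup C_m$ this restriction has Euler characteristic $a_j$, so $a_j\geq0$. For the same reason $d\geq0$. Thus $B$ is effective.

The divisor $P_j$ meets $C_j\cup\dots\cup C_m$ transversally, in one point of $C_j$. Likewise $R_j$ meets $C_0\cup\dots\cup C_{j-1}$ transversally, in one point of $C_{j-1}$. Hence $\cO(P_j)\cong\cO(-R_j)$ has degree $1$ on $C_j$, degree $-1$ on $C_{j-1}$ and degree $0$ on the other components. Setting $a_0=d$ and $a_{m+1}=0$, we obtain
\[
\deg\cO(B)|_{C_j}=a_j-a_{j+1}=\deg L|_{C_j}\qquad(0\leq j\leq m).
\]
So $L(-B)$ is the pullback of its restriction to $y$. By (ii) this restriction is $y^*L$, which proves (iii).
\end{proof}

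The canonical section $s_{B_i}$ is the extension of $z^d$ described in the introduction. By (iii), the morphism
\[
\tau_i\colon y_i^*L_i\to\pi_*L_i,\qquad t\mapsto s_{B_i}\otimes\pi^*t,
\]
splits the sequence \eqref{eq:evaluation}. Let $\frN\to\frP$ be the total space of $\oplus_iy_i^*L_i$. Then $\tau=\oplus_i\tau_i$ embeds $\frN$ in $\frV$ as a subbundle complementary to $E=\oplus_i\pi_*L_i(-y_i)$. Consequently $\frN$ is the zero scheme of the regular section
\begin{equation}\label{eq:xi}
\xi=\bigl(s_i-\tau_i(y_i^*s_i)\bigr)_{i=1}^r\in\Gamma(\frV,E),
\end{equation}
where $(s_1,\dots,s_r)$ is the tautological section.

\subsection{Lifting}

\begin{proposition}\label{prop:lift}
There is an isomorphism $\frN\cong\frV^{\log}$ over $\frV$.
\end{proposition}

\begin{proof}
Give $\frP$ the logarithmic structure pulled back from $\frM_{0,2}$. The bundles $y_i^*L_i$ define a morphism $\frP\to[\mathrm{pt}/\GG_m^r]$, and
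\[
\frN=\frP\times_{[\mathrm{pt}/\GG_m^r]}\sA^r.
\]
We regard this as a fibre product of logarithmic stacks, with the trivial structure on $[\mathrm{pt}/\GG_m^r]$. By \ref{L:curves} and \ref{L:stack}, $\frV^{\log}$ is also a logarithmic stack over $\frP$. A logarithmic algebraic stack is determined by its functor on logarithmic schemes \cite{Gil}, so it suffices to compare the two functors.

Fix a logarithmic morphism $S\to\frP$, that is, a logarithmic curve $\pi\colon C\to S$ with line bundles $L_i$ as in the definition of $\frP$. A lift to either stack consists of $r$ independent pieces of data, one for each $i$, so we again drop the index. By \ref{L:artin}:
\begin{itemize}
\item a lift to $\frN$ is a section $\lambda\in\Gamma(S,\oM_S)$ with an isomorphism $\eta\colon\cO(\lambda)\to y^*L$;
\item a lift to $\frV^{\log}$ is a section $f\in\Gamma(C,\oM_C)$, of contact order $d$ at $x$ and $0$ at $y$, with an isomorphism $\mu\colon\cO(f)\to L$.
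\end{itemize}

The divisor $B$ is effective and supported on the logarithmic boundary of the universal curve, so it defines a section of the characteristic sheaf. Let $b\in\Gamma(C,\oM_C)$ be the pullback of this section. By Lemma~\ref{lem:twist}, $b$ has contact order $d$ at $x$, it vanishes along $y$, and $L=\cO(b)\otimes\pi^*y^*L$. We may therefore define a map, natural in $S$, by
\[
(\lambda,\eta)\longmapsto(f,\mu)=(b+\pi^*\lambda,\ \mathrm{id}_{\cO(b)}\otimes\pi^*\eta).
\]
It lies over $\frV$, because $\mu(s_f)=s_b\otimes\pi^*\eta(s_\lambda)=\tau(\eta(s_\lambda))$. We show that it is bijective.

Let $(f,\mu)$ be given. We have $y^{-1}\oM_C=\oM_S\oplus\NN$, where the second coordinate is the contact order. So $f$ restricts along $y$ to $(\lambda,0)$ for some $\lambda\in\Gamma(S,\oM_S)$. As $b$ vanishes along $y$, this is the only possible choice of $\lambda$. We claim that
\[
g=f-b-\pi^*\lambda\in\Gamma(C,\oM_C^{\gp})
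\]
is zero. This can be checked on geometric fibres. There $\cO(g)$ is trivial, since $\cO(f)$ and $\cO(b)$ are both isomorphic to $L$. By \ref{L:slopes}, the two outgoing slopes of $g$ at each vertex of the chain add up to zero. The slope along the leg $y$ is zero, so moving along the chain we find that all slopes vanish. Thus $g$ is constant. It vanishes at $y$, which proves the claim.

Now $f=b+\pi^*\lambda$, so $\mu$ amounts to an isomorphism $\pi^*\cO(\lambda)\to\pi^*y^*L$. Since $\pi_*\cO_C=\cO_S$, this is $\pi^*\eta$ for a unique $\eta$.
\end{proof}

\begin{theorem}\label{thm:zero}
Under Assumptions~\ref{ass:target} and~\ref{ass:convex}, the morphism $F$ identifies $\cQ^{\log}$ with the zero scheme of $\phi^*\xi\in\Gamma(\cQ,E)$, and
\[
F_*[\cQ^{\log}]^{\vir}=\prod_{i=1}^r e\bigl(\pi_*L_i(-y_i)\bigr)\cap[\cQ]^{\vir}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lift}, the bottom arrow of \eqref{eq:square} is $\tau\colon\frN\to\frV$, the zero scheme of \eqref{eq:xi}. This gives the first statement.

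If a relative perfect obstruction theory is pulled back along a regular embedding of smooth pure-dimensional base stacks, then its virtual class is the Gysin pullback of the original one (see \cite[Proposition~7.2]{BF}, and \cite{Kre} for the removal of global resolutions). Applying this to \eqref{eq:pot} and using Lemma~\ref{lem:pot}, we get
\[
[\cQ^{\log}]^{\vir}=\tau^![\cQ]^{\vir}.
\]
Since $\tau$ is the zero scheme of a regular section of $E$, we have $F_*\tau^!\gamma=e(E)\cap\gamma$ for every class $\gamma$ on $\cQ$ \cite[Theorem~6.2 and Proposition~14.1]{Ful}.
\end{proof}

\section{Local/logarithmic correspondence}

We no longer impose Assumption~\ref{ass:convex}.

\begin{theorem}\label{thm:correspondence}
Let $(X,D)$ satisfy Assumption~\ref{ass:target}, and suppose that each $\cO_X(-D_i)$ is concave in degree $\beta$. Then for any $c\colon\{1,\dots,r\}\to\{1,2\}$, with associated contact orders $\alpha$,
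\[
F_*[\cQ^{\log}_{0,\alpha}(X|D,\beta)]^{\vir}
=\prod_{i=1}^r(-1)^{d_i+1}\ev_{c(i)}^*D_i\cap[\cQ_{0,2}(\oplus_{i=1}^r\cO_X(-D_i),\beta)]^{\vir}.
\]
\end{theorem}

It remains to compare the Euler classes in Theorem~\ref{thm:zero} with those in \eqref{eq:local}. We do this as in \cite{HS}.

\begin{lemma}\label{lem:serre}
If $\cO_X(-D_i)$ is concave in degree $\beta$, then $H^1(C,L_i(-y_i))=0$ at every geometric point of $\cQ$, and there is an exact sequence of vector bundles on $\cQ$
\[
0\to(\bR^1\pi_*L_i^\vee)^\vee\to\pi_*L_i(-y_i)\to\ev_{c(i)}^*\cO_X(D_i)\to0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain} we have $\cO(-x_i-y_i)\cong\omega_\pi$. The markings are disjoint, so restriction to $x_i$ gives an exact sequence
\[
0\to L_i\otimes\omega_\pi\to L_i(-y_i)\to L_i|_{x_i}\to0.
\]
On each fibre $H^1(C,L_i\otimes\omega_C)=H^0(C,L_i^\vee)^\vee=0$. Hence $H^1(C,L_i(-y_i))=0$, and applying $\pi_*$ gives an exact sequence of vector bundles. Its first term is $(\bR^1\pi_*L_i^\vee)^\vee$ by relative Serre duality, and its last term is $x_i^*L_i=\ev_{c(i)}^*\cO_X(D_i)$.
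\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correspondence}]
By Lemma~\ref{lem:serre}, Assumption~\ref{ass:convex} holds. As $\bR^1\pi_*L_i^\vee$ has rank $d_i-1$, the same lemma gives
\[
e\bigl(\pi_*L_i(-y_i)\bigr)=(-1)^{d_i-1}\,\ev_{c(i)}^*D_i\cdot e(\bR^1\pi_*L_i^\vee).
\]
Substituting this into Theorem~\ref{thm:zero} and using \eqref{eq:local} proves the theorem.
\end{proof}

\begin{remark}
The class $D_i$ must be inserted at the marking which carries the contact, as it is in \cite[Theorems~A and~B]{CMS}. For example, take a hyperplane $H\subset\PP^N$, with $d=1$ and $\alpha=(1,0)$. Then $(\ev_1,\ev_2)$ identifies $\cQ$ with $\PP^N\times\PP^N$ and $\cQ^{\log}$ with $H\times\PP^N$. The insertion $\ev_2^*D$ printed in Theorem~5.1 of the arXiv version of \cite{CMS} should accordingly be read as $\ev_1^*D$.
\end{remark}

\end{document}
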